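\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Self-similar singularities and critical decay]{Non-existence of Type I self-similar singularities below the critical tail for the Landau, Vlasov-Poisson-Landau, and Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bedrossian, Gualdani and Snelson excluded approximately self-similar Type I singularities of the Landau equation, for $\gamma\in[-3,-2]$ and similarity exponents $\theta<1/2$, when the profile has finite mass and first moments up to a spatially constant part. We show that no spatial decay is needed if $\theta\le -2/(5-\gamma)$ or $\theta\ge 1/|\gamma|$, with no upper limit on $\theta$. Between these values, any decay faster than the scale-invariant rate, in a single cone, is enough. Discretely self-similar profiles are included. For the Vlasov-Poisson-Landau system with finite mass we remove every condition at spatial infinity, and we prove analogous results for the non-cutoff Boltzmann equation.
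\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions $f(t,x,v)$, $x,v\in\R^3$, of the Landau equation
\begin{equation}\label{e:L}
\partial_t f+v\cdot\nabla_x f=Q_L(f,f),\qquad Q_L(h,u):=\tr(\bar a^hD_v^2u)+\bar c^hu,
\end{equation}
where
\[
\bar a^h(v):=a_\gamma\int\Pi(v-v_*)|v-v_*|^{\gamma+2}h(v_*)\dd v_*,\qquad \bar c^h:=-\partial_{v_i}\partial_{v_j}\bar a^h_{ij}.
\]
Here $\Pi(z)$ is the orthogonal projection onto $z^\perp$, $a_\gamma>0$, and $\gamma\in[-3,-2]$. The coefficient $\bar c^h$ is a positive multiple of $|\cdot|^\gamma*h$ if $\gamma>-3$, and of $h$ in the Coulomb case $\gamma=-3$.

Spatially homogeneous solutions do not blow up, by a theorem of Guillen and Silvestre \cite{GS}. For inhomogeneous solutions with localized data the question is open. Singularities have been constructed for the very hard potentials $\gamma\in(\sqrt3,2]$ \cite{BCGJVY}, and for homoenergetic solutions, whose density blows up at all points at once \cite{CGN}. In both cases $f$ stays bounded. In the other direction, Golding, Henderson and Silvestre \cite{GHS} proved that rapidly decaying solutions continue as long as $\|\langle v\rangle^{3+\gamma}f\|_{L^\infty}$ is integrable in time. For $\gamma=-3$, self-similar blow-up at a rate slower than Type I, or at the Type I rate with small amplitude, is excluded in \cite{GH}.

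Type I singularities of arbitrary amplitude were studied by Bedrossian, Gualdani and Snelson \cite{BGS}. With the blow-up point at $(t,x)=(0,0)$, their ansatz is
\begin{equation}\label{e:ansatz}
f=\phi+\frac1{(-t)^{\alpha}}\,g(y,w),\qquad y=\frac{x}{(-t)^{1+\theta}},\quad w=\frac{v}{(-t)^\theta},\quad \alpha:=1+\theta(3+\gamma),
\end{equation}
where $\theta>-1$ and $\phi$ is less singular than the second term. They prove that $g\equiv0$ if $\theta<1/2$ and
\begin{equation}\label{e:BGS}
g=q(w)+h(y,w),\qquad q\in L^1(\R^3),\qquad (1+|y|+|w|)h\in L^1(\R^6),
\end{equation}
with further moments when $\theta=\pm1/3$. To our knowledge this is still the best result for such profiles.

Condition \eqref{e:BGS} is far from the decay that scaling suggests. Put
\[
\beta:=\frac{1+\theta\gamma}{1+\theta},\qquad \theta_*:=-\frac{2}{5-\gamma}.
\]
The self-similar term in \eqref{e:ansatz} leaves a finite, nonzero density at $t=0$ when $\int g\dd w$ behaves like $|y|^{-\beta}$. We call this the \emph{critical tail}. For $\gamma=-3$ and $\theta>\theta_*$ one has $\beta<7/3$, whereas \eqref{e:BGS} asks for decay faster than $|y|^{-4}$ on average. Our main theorem, stated precisely in Section \ref{s:main}, reads as follows.

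\medskip
\noindent\textbf{Summary of the main theorem.} \emph{Let $f$ be a solution of \eqref{e:L} of the form \eqref{e:ansatz} with locally bounded energy. The profile may also depend periodically on $\log(-t)$. Then $g\equiv0$ in each of these cases:}
\begin{itemize}
\item[(a)] \emph{$\theta\le\theta_*$, with no condition on $g$ as $|y|\to\infty$;}
\item[(b)] \emph{$\theta\ge1/|\gamma|$, if $\bar a^g$ grows at most like $|y|^{2-\eps}$ in some open cone (and $\bar a^\phi$ is bounded near $x=0$ when $\theta\ge1/2$);}
\item[(c)] \emph{$\theta<1/2$, if $\int g\dd w=o(|y|^{-\beta})$ in some open cone.}
\end{itemize}
\medskip

For Coulomb interactions, then, spatial decay matters only in the window $-1/4<\theta<1/3$. If the profile in (b) has velocity moments of all orders, every $\theta>0$ is excluded. In one space dimension this closes the window for such profiles (Corollary \ref{c:slab}). For the Vlasov-Poisson-Landau system with finite mass we exclude the Type I ansatz with no condition at spatial infinity (Theorem \ref{t:VPL}). The Boltzmann equation is treated in Theorem \ref{t:B}.

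One would like to prove $g\equiv0$ for every $\theta$ with no hypothesis at infinity. \emph{We do not prove this.} Profiles with $\theta_*<\theta<1/|\gamma|$ and a critical or heavier tail in every direction remain possible, as do rapidly growing profiles with $\theta\ge1/|\gamma|$. Remark \ref{r:sharp} explains why (c) is the natural limit of a decay hypothesis.

The proof in \cite{BGS} integrates the profile equation against collision invariants, which is the reason for \eqref{e:BGS}. We instead pass to an exactly self-similar solution and prove lower bounds for it that persist up to the singular time. The key step is Lemma \ref{l:novac}: a positive solution cannot vanish on an open set at the final time if its local mass is merely integrable in time.

Several ingredients come from earlier work. Lemma \ref{l:novac} uses renormalization in the sense of DiPerna and Lions, developed for long-range interactions in \cite{Lions,Villani,AV}. The spreading of positivity by fast particles is due to Henderson, Snelson and Tarfulea \cite{HST1,HST2}, whose bounds require control of the coefficients that is uniform in $x$. The statements are modeled on results for the incompressible Euler equations \cite{CS,BS,CW}, and the plan of showing that a blow-up limit cannot vanish at the final time goes back to \cite{ESS}.

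\section{Main results on the Landau equation}\label{s:main}

A solution is a smooth function $f\ge0$ on $(-T,0)\times\R^3\times\R^3$ for which the collision integrals converge and the equation holds pointwise. With $y,w$ as in \eqref{e:ansatz} and $\tau=-\log(-t)$, we suppose that
\begin{equation}\label{e:form}
f=\phi+F,\qquad F(t,x,v):=(-t)^{-\alpha}g(\tau,y,w),
\end{equation}
where $g$ is smooth and periodic in $\tau$ with some period $P>0$. This includes profiles independent of $\tau$. Our standing hypothesis on $g$ is local in $y$:
\begin{equation}\label{e:g}
\sup_{\tau,\,|y|\le R}\big(\|g\|_{L^1_w}+\|g\|_{L^\infty_w}+\|\nabla_wg\|_{L^\infty_w}\big)<\infty\qquad\text{for all }R>0.
\end{equation}

To describe the hypothesis on $\phi$, set
\[
u_\lambda(t,x,v):=\lambda^\alpha u(\lambda t,\lambda^{1+\theta}x,\lambda^\theta v),\qquad \lambda=e^{-nP},\ n\in\mathbb N .
\]
This scaling preserves \eqref{e:L}, and $f_\lambda=F+\phi_\lambda$. We assume that, as $\lambda\to0$,
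\begin{equation}\label{e:phi}
\begin{gathered}
\sup_{(t,x)\in K}\|\phi_\lambda\|_{L^p_v}\to0\quad\text{for $p=\infty$ and for all $p\ge1$ with $p\alpha\ge3\theta$},\\
\partial_t\phi_\lambda,\ \nabla_x\phi_\lambda,\ \nabla_v\phi_\lambda,\ D^2_v\phi_\lambda\to0\quad\text{locally uniformly},
\end{gathered}
\end{equation}
for every compact $K\subset(-\infty,0)\times\R^3$. Both \eqref{e:g} and \eqref{e:phi} follow from the standing hypotheses of \cite[Section 2]{BGS}.

\begin{theorem}\label{t:main}
Let $\gamma\in[-3,-2]$ and $\theta>-1$. Let $f$ be a solution of \eqref{e:L} satisfying \eqref{e:form}--\eqref{e:phi}. Then $g\equiv0$ in each of the following cases.
\begin{itemize}
\item[(a)] $\theta\le\theta_*$, and $\sup_t\int_{|x|<r_0}\int|v|^2f\dd v\dd x<\infty$ for some $r_0>0$.
\item[(b)] For some $k\ge0$ we have $\theta\ge1/(k+|\gamma|)$ and $|w|^kg(\tau,0,\cdot)\in L^1$ for all $\tau$ (this integrability is automatic if $k=0$). Moreover, there are a nonempty open cone $\Gamma\subset\R^3$ and $\eps>0$ such that
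\begin{equation}\label{e:growth}
|\bar a^g(\tau,y,w)|\le C\langle y\rangle^{2-\eps}\qquad\text{for }y\in\Gamma\text{ and all }\tau,w.
\end{equation}
If $\theta\ge1/2$, we also assume that $\bar a^\phi$ is bounded on $(-T,0)\times B_{r_0}\times\R^3$ for some $r_0>0$.
\item[(c)] $\theta<1/2$, and there are an open ball $\mathcal D\subset\R^3$, with any center, and $q\in L^1(\R^3)$ such that
\begin{equation}\label{e:decay}
\sup_\tau\int_{R\mathcal D}\int|g-q(w)|\dd w\dd y=o(R^{3-\beta})\qquad\text{as }R\to\infty.
\end{equation}
If $q\ne0$ and $\theta<1/|\gamma|$, we also assume
\begin{equation}\label{e:flux}
\sup_\tau\int_{R\mathcal D}\int|w|\,|g-q(w)|\dd w\dd y=o(R^4).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{t:main} contains \cite[Theorem 2.2]{BGS}. If $\theta\le\theta_*$, case (a) applies. If $\theta>\theta_*$, then $\beta<3$, and \eqref{e:BGS} makes the left sides of \eqref{e:decay} and \eqref{e:flux} bounded. We need neither the extra moments at $\theta=\pm1/3$ nor smoothness of $f$ up to $t=0$ away from $x=0$.

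Condition \eqref{e:growth} holds if $\|g\|_{L^1_w}+\|g\|_{L^\infty_w}\le C\langle y\rangle^{2-\eps}$. Thus (a) and (b) cover profiles that grow at infinity, a case raised in \cite[Remark 2.3]{BGS}. The condition on $\bar a^\phi$ holds if $\phi$ is bounded in $L^1_v\cap L^\infty_v$ near $x=0$.
\end{remark}

\begin{remark}\label{r:sharp}
If an exactly self-similar solution $F$ has locally bounded mass, then $\int_{B_R}\int g\le CR^{3-\beta}$ by \eqref{e:massscale} below. The symmetry $g\mapsto\ell^{3+\gamma}g(\tau,\ell y,\ell w)$ multiplies $C$ by $\ell^{(\gamma-1)/(1+\theta)}$, so $C$ can be made as small as we like. Replacing $o(R^{3-\beta})$ in \eqref{e:decay} by $\delta R^{3-\beta}$, for any fixed $\delta>0$, would therefore exclude all such solutions with $\theta<1/2$.
\end{remark}

In slab geometry the two ranges of exponents meet.

\begin{corollary}\label{c:slab}
In the setting of Theorem \ref{t:main}, suppose that $f$ and $g$ depend on the space variable only through its first coordinate, and that $\sup_t\int_{|x|<r_0}\int f\dd v\dd x<\infty$. Then $g\equiv0$ if $\theta\le0$. If in addition $g(\tau,0,\cdot)$ has moments of all orders and the conditions on $\bar a^g$ and $\bar a^\phi$ in (b) hold, then $g\equiv0$ for every $\theta>-1$.
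\end{corollary}

These results are proved in Section \ref{s:proof}. Sections \ref{s:VPL} and \ref{s:B} treat the Vlasov-Poisson-Landau system and the Boltzmann equation.

\subsection{Notation}
We write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\rho_u=\int u\dd v$. Inequalities between symmetric matrices are meant as quadratic forms. The limit $t\to0$ is from below. We fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta(0)=1$.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Preliminary lemmas}
Let $\bar b^h_i:=\partial_{v_j}\bar a^h_{ij}$, which is the convolution of $h$ with $-2a_\gamma|z|^\gamma z_i$. If $h$ is smooth and integrable, $u\in C^2$ and $\psi\in C_c^\infty(\R^3)$, two integrations by parts give
\begin{equation}\label{e:weak}
\int\psi\,Q_L(h,u)\dd v=\int u\,\big(\tr(\bar a^hD^2\psi)+2\bar b^h\cdot\nabla\psi\big)\dd v.
\end{equation}

\begin{lemma}\label{l:coef}
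The quantity $\|h\|_{L^p}+\|h\|_{L^\infty}$ controls $\|\bar a^h\|_{L^\infty}$, $\|\bar b^h\|_{L^\infty}$ and $\|\bar c^h\|_{L^\infty}$ if $p=1$. It also controls $\|\bar a^h\|_{L^\infty}$ if $(5+\gamma)p<3$, and $\|\bar c^h\|_{L^\infty}$ if $(3+\gamma)p<3$. For compact $K\subset\R^3$,
\begin{equation}\label{e:L1}
\int_K\big(|\bar a^h|+|\bar b^h|\big)\dd v\le C_K\|h\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
For the uniform bounds, split each convolution at $|v-v_*|=1$ and apply H\"older's inequality. Estimate \eqref{e:L1} holds because $|z|^{\gamma+2}$ and $|z|^{\gamma+1}$ are locally integrable and bounded for $|z|\ge1$.
\end{proof}

In the next two lemmas, $I$ is an open interval, $\Omega\subset\R^3$ is open and convex, and $u\ge0$ is a smooth function on $I\times\Omega\times\R^3$ with
\begin{equation}\label{e:super}
\mathcal Pu:=\partial_tu+v\cdot\nabla_xu+E\cdot\nabla_vu-\tr(AD_v^2u)\ge0.
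\end{equation}
The matrix $A(t,x,v)\ge0$ and the vector $E(t,x)$ need not have any regularity. The field $E$ is used only in Section \ref{s:VPL}.

\begin{lemma}\label{l:cone}
Let $t_0<t_1$ and $V=\overline{B_r(v_1)}$, and suppose that the cone
\[
\mathcal C=\{(t,x):t_0\le t\le t_1,\ x\in x_1-(t_1-t)V\}
\]
lies in $I\times\Omega$. Assume $r^{-2}|A|+r^{-1}|E|\le\Lambda(t)$ on $\mathcal C\times V$, with $\Lambda$ positive and continuous. Let $m$ be the minimum of $u$ on $(\mathcal C\cap\{t=t_0\})\times V$. Then, for a universal constant $C_0$,
\[
u(t_1,x_1,v_1)\ge m\Big(1-C_0\int_{t_0}^{t_1}\Lambda\dd t\Big).
\]
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $\zeta_r(v)=\zeta((v-v_1)/r)$, and choose $C_0$ so that $|\mathcal P\zeta_r|\le(C_0-1)\Lambda$ on $\mathcal C\times V$. The function
\[
W=u-m\Big(\zeta_r-C_0\int_{t_0}^t\Lambda\Big)
\]
satisfies $\mathcal PW>0$ on $\mathcal C\times V$. It is nonnegative on this set when $t=t_0$ or $v\in\partial V$.

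Suppose that its minimum over $\mathcal C\times V$ is negative, and is attained at $(t,x,v)$. Then $t>t_0$, $\nabla_vW=0$ and $D_v^2W\ge0$. Since $V$ is convex, $(t-h,x-hv)\in\mathcal C$ for small $h>0$, and so $(\partial_t+v\cdot\nabla_x)W\le0$. Thus $\mathcal PW\le0$, a contradiction. Hence $W(t_1,x_1,v_1)\ge0$.
\end{proof}

The following is a qualitative form of the spreading of positivity in \cite{HST1}.

\begin{lemma}\label{l:pos}
Suppose that $A\ge\bar a^u$, and that $|A|+|E|$ is bounded on $K\times\R^3$ for every compact $K\subset I\times\Omega$. Then for each $t_1\in I$, either $u(t_1,\cdot,\cdot)\equiv0$ or $u(t_1,\cdot,\cdot)>0$ on $\Omega\times\R^3$.
\end{lemma}

\begin{proof}
\emph{Step 1: if $u(t_*,x_*,v_0)>0$, then $u(t_*,x_*,\cdot)>0$.} This is Hopf's argument. Choose $r$ so that $u\ge c>0$ on $N\times\overline{B_r(v_0)}$, where $N$ is the closed ball of radius $r$ about $(t_*,x_*)$. Then $A\ge c\,\bar a^{\mathbf 1_{B_r(v_0)}}$ on $N\times\R^3$, so $A$ is locally uniformly positive definite there.

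Suppose that $u(t_*,x_*,\cdot)$ has a zero. Then there is a largest $\ell$ for which $u>0$ in the ellipsoid
\[
\mathcal O=\big\{r^{-2}|(t,x)-(t_*,x_*)|^2+\ell^{-2}|v-v_0|^2<1\big\},
\]
and $u(Z)=0$ for some $Z\in\partial\mathcal O$. The velocity component of $Z$ differs from $v_0$. Take a ball $\mathcal B=B_\varrho(Z_c)\subset\R^7$ with $Z\in\partial\mathcal B$ and $\overline{\mathcal B}\setminus\{Z\}\subset\mathcal O$. The vector $Z-Z_c$ is normal to $\partial\mathcal O$, so its velocity component is nonzero. For $H=e^{-\mu|\cdot-Z_c|^2}-e^{-\mu\varrho^2}$ and large $\mu$, it follows that
\[
\mathcal PH\le(C\mu-c\mu^2)e^{-\mu|\cdot-Z_c|^2}<0
\]
on a small closed ball $\mathcal N$ centered at $Z$.

For small $\delta>0$, the function $u-\delta H$ is nonnegative on $\partial\mathcal N$ and vanishes at $Z$. It therefore attains its minimum over $\mathcal N$ at an interior point. This contradicts $\mathcal P(u-\delta H)>0$.

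\emph{Step 2.} Suppose $u(t_1,x_0,v_0)>0$. By continuity and Step 1, $u>0$ on $N\times\R^3$ for a neighborhood $N$ of $(t_1,x_0)$. Given $x_1\in\Omega$, apply Lemma \ref{l:cone} with $t_0=t_1-h$, $v_1=(x_1-x_0)/h$ and $r=1$. The base of the cone is $\overline{B_h(x_0)}$, so $m>0$ for small $h$. The cone stays within distance $h$ of the segment $[x_0,x_1]$, so $\Lambda$ may be taken to be a constant independent of $h$. Hence $u(t_1,x_1,v_1)>0$ for small $h$. By Step 1, $u(t_1,x_1,\cdot)>0$.
\end{proof}

In the last two lemmas, $F\ge0$ is any smooth solution of
\begin{equation}\label{e:forced}
\partial_tF+v\cdot\nabla_xF+E(t,x)\cdot\nabla_vF=Q_L(F,F)\qquad\text{on }(-\infty,0)\times\R^6
\end{equation}
such that $|E|$, $\|F\|_{L^1_v}$ and $\|F\|_{L^\infty_v}$ are locally bounded in $(t,x)$.

\begin{lemma}\label{l:novac}
Suppose that $F(t_n,\cdot,\cdot)>0$ everywhere, for some sequence $t_n\to0$. Suppose also that
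\[
\int_{-1}^0\int_{\mathcal D}\big(\rho_F+|E|\big)\dd x\dd t<\infty
\]
for an open ball $\mathcal D$. Then $\liminf_{t\to0}\iint_UF(t)\dd v\dd x>0$ for every nonempty open set $U\subset\mathcal D\times\R^3$.
\end{lemma}

\begin{proof}
Take $0\le\psi_0\in C_c^\infty(U)$ with integral $1$, and let $\psi=\psi_0(x-tv,v)$. Then $(\partial_t+v\cdot\nabla_x)\psi=0$ and $\iint\psi=1$. For $t$ near $0$, $\psi(t)$ is supported in a fixed compact subset of $U$ and is bounded in $C^2$.

For $\delta>0$ let $u=\delta/(\delta+F)\in(0,1]$. This is a convex, decreasing function of $F$, and $\bar c^F\ge0$. Therefore
\begin{equation}\label{e:renorm}
\partial_tu+v\cdot\nabla_xu+E\cdot\nabla_vu\le\tr(\bar a^FD_v^2u)\le Q_L(F,u).
\end{equation}
Multiply by $\psi$ and use \eqref{e:weak}, \eqref{e:L1} and $u\le1$. For large $n$ and $t_n<t<0$, we obtain
\[
\iint u\psi(t)\le\iint u\psi(t_n)+C\int_{t_n}^0\int_{\mathcal D}\big(\rho_F+|E|\big)\dd x\dd t',
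\]
where $C$ is independent of $\delta$, $n$ and $t$.

First fix $n$ so that the last term is at most $1/8$. Since $F(t_n)>0$, dominated convergence then gives $\delta>0$ for which the first term on the right is at most $1/8$. On $\{F\le\delta\}$ we have $u\ge1/2$, so $\iint_{\{F\le\delta\}}\psi(t)\le1/2$. Hence $\iint F\psi(t)\ge\delta/2$ for all $t\in(t_n,0)$.
\end{proof}

\begin{lemma}\label{l:mass}
Let $E=0$, $\chi\in C_c^\infty(\R^3)$ and $M(t)=\int\rho_F\,\chi\dd x$. For $t_1<t_2<0$,
\[
M(t_2)-M(t_1)=\lim_{L\to\infty}\int_{t_1}^{t_2}\iint F\,\zeta(v/L)\,v\cdot\nabla\chi\dd v\dd x\dd t.
\]
\end{lemma}

\begin{proof}
Test \eqref{e:forced} with $\chi(x)\zeta(v/L)$. By \eqref{e:weak} and Lemma \ref{l:coef}, the collision term is $O(1/L)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Since $f_\lambda\to F$ pointwise, $F\ge0$. Assume for contradiction that $g(\tau_0,y_0,\cdot)\not\equiv0$ for some $\tau_0,y_0$, and set $t_n=-e^{-\tau_0-nP}$ for $n\ge1$.

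We begin with the limiting equation. Let
\begin{equation}\label{e:p}
p=1\ \text{ if }\theta\le1/|\gamma|,\qquad p=3\theta/\alpha\ \text{ if }\theta>1/|\gamma|.
\end{equation}
This exponent is allowed in \eqref{e:phi}, and $(3+\gamma)p<3$. If $1/|\gamma|<\theta<1/2$, then also $(5+\gamma)p<3$. By Lemma \ref{l:coef}, $\bar c^{\phi_\lambda}\to0$ for every $\theta$, and $\bar a^{\phi_\lambda}\to0$ when $\theta<1/2$. Passing to the limit in the equation for $f_\lambda$, we find:
\begin{equation}\label{e:limit}
\text{if $\theta<1/2$, then $F$ solves \eqref{e:L} and $F(t_n,\cdot,\cdot)>0$ for all $n$.}
\end{equation}
The positivity comes from Lemma \ref{l:pos} with $A=\bar a^F$ and $E=0$.

We will use two consequences of scaling:
\begin{equation}\label{e:ascale}
\bar a^F=(-t)^{2\theta-1}\bar a^g,\qquad \bar a^{u_\lambda}(t,x,v)=\lambda^{1-2\theta}\bar a^u(\lambda t,\lambda^{1+\theta}x,\lambda^\theta v),
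\end{equation}
and, with $R=(-t)^{-(1+\theta)}$,
\begin{equation}\label{e:massscale}
\int_{\mathcal D}\int F\dd v\dd x=R^{\beta-3}\int_{R\mathcal D}\int g\dd w\dd y .
\end{equation}

\begin{proof}[Case (a)]
For fixed $L>0$ and $t<0$, and small $\lambda$, a change of variables gives
\[
\int_{|x|<L}\int|v|^2f_\lambda(t)\dd v\dd x\le C\lambda^{-2-\theta(5-\gamma)},
\]
where $C$ is the energy bound in (a). If $\theta<\theta_*$, the right side tends to zero, and $F\equiv0$ by Fatou's lemma.

Let $\theta=\theta_*$. Fatou's lemma now gives $\iint_{\R^6}|v|^2F(t)\le C$ for all $t<0$. Apply Lemma \ref{l:mass} with $\chi^2$ in place of $\chi$. Since $|v\cdot\nabla\chi^2|\le\chi^2+|\nabla\chi|^2|v|^2$, we get
\[
M(t)\le M(-1)+\int_{-1}^t\big(M(t')+C'\big)\dd t'.
\]
By Gr\"onwall's inequality, the mass of $F$ in any ball stays bounded as $t\to0$. So Lemma \ref{l:novac} applies with $U=\{1<|x|<2,\ 1<|v|<2\}$. On the other hand, the energy is scale invariant, and
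\[
\iint_UF(t_n)\le\int_{|x|>1}\int|v|^2F(t_n)=\int_{|y|>(-t_n)^{-1-\theta}}\int|w|^2g(\tau_0,y,w)\dd w\dd y\to0 .
\]
This contradicts Lemma \ref{l:novac}.
\end{proof}

\begin{proof}[Case (b)]
\emph{Step 1: a supersolution.} We define a pair $(u,A)$ that satisfies \eqref{e:super} with $E=0$ and
\begin{equation}\label{e:A}
\bar a^u\le A,\qquad |A|\le|\bar a^F|+C.
\end{equation}
\begin{itemize}
\item If $\theta<1/2$, take $u=F$ and $A=\bar a^F$, and put $r_0=1$.
\item If $\theta=1/2$, take $u=F$. By \eqref{e:ascale}, at each point $|\bar a^{f_\lambda}-\bar a^F|\le C$ for small $\lambda$. Let $A(t,x,v)$ be any limit point of $\bar a^{f_\lambda}(t,x,v)$. Then \eqref{e:super} follows from the equation for $f_\lambda$, and $A\ge\bar a^F$ by Fatou's lemma.
\item If $\theta>1/2$, take $u=f$ and $A=\bar a^f=\bar a^F+\bar a^\phi$ on $(-T,0)\times B_{r_0}\times\R^3$.
\end{itemize}
In each case $u(t_n,(-t_n)^{1+\theta}y_0,\cdot)\not\equiv0$ for large $n$. By Lemma \ref{l:pos}, $u(t_n,\cdot,\cdot)>0$ on $B_{r_0}\times\R^3$ for large $n$.

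\emph{Step 2: fast particles reach the singular point.} Choose a closed ball $V^*=\overline{B_{2r}(v_0)}\subset-\Gamma$ with $0\notin V^*$. We claim that for each $\bar y\in\R^3$ there is $c>0$ such that
\begin{equation}\label{e:lower}
u\big(t',(-t')^{1+\theta}\bar y,v\big)\ge c\qquad\text{for all }v\in B_r(v_0)\text{ and all $t'$ near }0.
\end{equation}
We may assume $\eps\le2$. Let $-1\le t\le t'<0$ and $x\in(-t')^{1+\theta}\bar y-(t'-t)V^*$. Then $y=x/(-t)^{1+\theta}$ lies within distance $|\bar y|$ of the cone generated by $-V^*$. So $y$ belongs either to $\Gamma$ or to a fixed bounded set. Also $|y|\le C(-t)^{-\theta}$, because $\theta>0$. By \eqref{e:g}, \eqref{e:growth}, \eqref{e:ascale} and \eqref{e:A}, at such points with $|x|<r_0$ we have
\[
|A|\le C(-t)^{2\theta-1-\theta(2-\eps)}+C=C(-t)^{\theta\eps-1}+C=:r^2\Lambda(t).
\]
This $\Lambda$ does not depend on $t'$ and is integrable up to $t=0$.

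Fix $n$ so large that $C_0\int_{t_n}^0\Lambda\le1/2$, that $u(t_n)>0$ on $B_{r_0}\times\R^3$, and that all the points above with $t\ge t_n$ satisfy $|x|\le r_0/2$. For $t'\in(t_n,0)$ and $v_1\in B_r(v_0)$, apply Lemma \ref{l:cone} on $[t_n,t']$ with vertex $(-t')^{1+\theta}\bar y$. This gives \eqref{e:lower}, with $c$ equal to half the minimum of $u(t_n)$ on $\overline{B_{r_0/2}}\times V^*$.

\emph{Step 3: the case $\theta\le1/2$.} Here $u=F$. Take $\bar y=0$ in \eqref{e:lower}. Since $|v|\ge r$ on $B_r(v_0)$, for large $n$ we have
\[
0<c'\le\int_{|v|\ge r}|v|^kF(t_n,0,v)\dd v=(-t_n)^{\theta(k+|\gamma|)-1}\int_{|w|\ge r(-t_n)^{-\theta}}|w|^kg(\tau_0,0,w)\dd w .
\]
The exponent of $-t_n$ is nonnegative and the last integral tends to zero. This is a contradiction.

\emph{Step 4: the case $\theta>1/2$.} Here $u=f$. Let $t_*=-e^{-\tau_0}$, $x_*=(-t_*)^{1+\theta}y_0$ and $G=F(t_*,x_*,\cdot)$. By \eqref{e:g}, $G$ is integrable and Lipschitz, so it tends to zero at infinity. Let $m>0$ be its maximum, attained at $\bar v$, and choose $L$ so that $G\le m/2$ on $\partial B_L(\bar v)$. Then $G+m|v-\bar v|^2/(4L^2)$ has an interior maximum at some $v_*\in B_L(\bar v)$, and $D^2G(v_*)$ is negative definite.

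By \eqref{e:lower} with $\bar y=y_0$, we have $\bar a^f(t_n,(-t_n)^{1+\theta}y_0,v)\ge c\,\mathrm{Id}$ for $|v|\le1$ and large $n$. By \eqref{e:ascale}, $\bar a^{f_\lambda}(t_*,x_*,v_*)\ge c\lambda^{1-2\theta}\mathrm{Id}$ for small $\lambda$. Hence $\tr(\bar a^{f_\lambda}D_v^2f_\lambda)\to-\infty$ at $(t_*,x_*,v_*)$. All other terms in the equation for $f_\lambda$ converge at this point, which is a contradiction.
\end{proof}

\begin{proof}[Case (c)]
Let $F_q=(-t)^{-\alpha}q(w)$ and $R=(-t)^{-(1+\theta)}$. By \eqref{e:decay} and the change of variables in \eqref{e:massscale},
\begin{equation}\label{e:close}
\int_{\mathcal D}\int|F-F_q|\dd v\dd x\to0\quad\text{as }t\to0,\qquad \int|F_q|\dd v=R^\beta\|q\|_{L^1}.
\end{equation}

Suppose first that $\theta<1/|\gamma|$, so that $\beta>0$. We show that $q=0$ using the mass balance, as in \cite{BGS}. Suppose $q\neq0$, so that \eqref{e:flux} is assumed. Since $F\ge0$, \eqref{e:close} forces $q\ge0$. Take $\chi\in C_c^\infty(\mathcal D)$ with $\int\chi=1$. Then
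\[
M(t)=(-t)^{-(1+\theta\gamma)}\int q\dd w+o(1).
\]
In Lemma \ref{l:mass} we may replace $F$ by $F-F_q$ on the right side, because $F_q$ is independent of $x$. By \eqref{e:flux},
\[
\int_{\mathcal D}\int|v|\,|F-F_q|\dd v\dd x=(-t)^\theta R^{\beta-3}\,o(R^4)=o\big((-t)^{-2-\theta\gamma}\big).
\]
Since $1+\theta\gamma>0$, integration in time gives $M(t)=o((-t)^{-(1+\theta\gamma)})$. Hence $\int q=0$, and so $q=0$.

Thus either $q=0$, or $\theta\ge1/|\gamma|$ and $\beta\le0$. In both cases \eqref{e:close} shows that the mass of $F$ in $\mathcal D$ stays bounded as $t\to0$. Moreover, for $U=\mathcal D\times\{1<|v|<2\}$,
\[
\iint_UF(t)\le o(1)+|\mathcal D|\,R^\beta\int_{|w|>(-t)^{-\theta}}|q|\dd w\to0 .
\]
This contradicts \eqref{e:limit} and Lemma \ref{l:novac}, and completes the proof of Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:slab}]
For fixed $L$ and small $\lambda$, we have $\int_{|x_1|<L}\int f_\lambda\dd v\dd x_1\le C\lambda^{\theta(\gamma-1)}$. If $\theta<0$, this gives $F\equiv0$. If $\theta=0$, it gives $\iint F(t)\dd v\dd x_1\le C$ for all $t<0$. Then Lemma \ref{l:novac} applies on every ball, while $\int_{|x_1|>1}\int F(t_n)\dd v\dd x_1\to0$ by scaling. So $g\equiv0$. For $\theta>0$, use case (b) with $k$ large.
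\end{proof}

\section{The Vlasov-Poisson-Landau system}\label{s:VPL}

Let $\gamma=-3$ and consider
\begin{equation}\label{e:VPL}
\partial_tf+v\cdot\nabla_xf+E[f]\cdot\nabla_vf=Q_L(f,f),\qquad E[f]=\kappa\int\frac{x-z}{|x-z|^3}\rho_f(t,z)\dd z,
\end{equation}
where $\kappa\ne0$ has either sign. Scaling invariance forces $\theta=-1/3$. This case is excluded in \cite[Section 4]{BGS} under a local bound on the kinetic energy, together with entropy conditions on $g$ and a condition on $\rho_\phi$. We assume none of these. Dropping the energy bound matters for attractive forces, where conservation of total energy does not control the kinetic energy.

\begin{theorem}\label{t:VPL}
Let $f$ be a solution of \eqref{e:VPL} with $\sup_t\|f(t)\|_{L^1(\R^6)}<\infty$, satisfying \eqref{e:form}--\eqref{e:phi} with $\theta=-1/3$. Then $g\equiv0$.
\end{theorem}

\begin{proof}
Let $M_0$ bound the mass of $f$. Each $f_\lambda$ solves \eqref{e:VPL} and has mass at most $M_0$, so $\|F(t)\|_{L^1(\R^6)}\le M_0$ by Fatou's lemma. By \eqref{e:phi} with $p=1$, $\rho_{f_\lambda}\to\rho_F$ locally uniformly. The region $|x-z|>L$ contributes at most $|\kappa|M_0L^{-2}$ to each field. Hence $E[F]$ is locally bounded and $E[f_\lambda]\to E[F]$ pointwise. As in \eqref{e:limit}, $F$ solves \eqref{e:forced} with $E=E[F]$.

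Suppose $g(\tau_0,\cdot,\cdot)\not\equiv0$, and define $t_n$ as before. Then $F(t_n)>0$ by Lemma \ref{l:pos}. For every ball $\mathcal D$ we have $\int_{\mathcal D}(\rho_F+|E[F]|)\dd x\le C_{\mathcal D}M_0$, so Lemma \ref{l:novac} applies on $\mathcal D$. But
\[
\int_{|x|>1}\int F(t_n)\dd v\dd x=\int_{|y|>(-t_n)^{-2/3}}\int g(\tau_0,y,w)\dd w\dd y\to0,
\]
which is a contradiction.
\end{proof}

\section{The Boltzmann equation}\label{s:B}

We now replace $Q_L$ by
\[
Q_B(h,u)=\int\!\!\int_{\mathbb S^2}|v-v_*|^\gamma b(\cos\eta)\big[h(v_*')u(v')-h(v_*)u(v)\big]\dd\sigma\dd v_*,
\]
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$ and $\eta$ is the angle between $\sigma$ and $v-v_*$. After the usual symmetrization, $b$ vanishes for $\eta>\pi/2$. We assume that $b$ is comparable to $\eta^{-2-2s}$ on $(0,\pi/2]$, with $s\in(0,1)$, $\gamma>-3$ and $\gamma+2s<0$. Write $\Lambda_h=|\cdot|^{\gamma+2s}*|h|$.

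\begin{theorem}\label{t:B}
Let $-1<\theta<1/(2s)$, and let $f$ be a solution of $\partial_tf+v\cdot\nabla_xf=Q_B(f,f)$ satisfying \eqref{e:form}--\eqref{e:phi}. Then $g\equiv0$ in each of the cases (a), (b), (c) of Theorem \ref{t:main}, with these changes. In (b), condition \eqref{e:growth} becomes $\Lambda_g\le C\langle y\rangle^{2s-\eps}$ for $y\in\Gamma$, and there is no condition on $\bar a^\phi$. In (c), the restriction $\theta<1/2$ is dropped.
\end{theorem}

We use the following facts from \cite[Sections 4 and 5]{Silvestre} and \cite{ADVW}. There is a constant $c_B>0$ such that
\[
Q_B(h,u)=\mathcal L_hu+c_B(|\cdot|^\gamma*h)u,\qquad \mathcal L_hu(v)=\mathrm{p.v.}\int\big(u(v+z)-u(v)\big)K_h(v,z)\dd z .
\]
The kernel $K_h$ is linear in $h$, even in $z$, and nonnegative when $h\ge0$. It satisfies $\int_{r<|z|<2r}|K_h|\dd z\le Cr^{-2s}\Lambda_h(v)$ for all $r>0$. Summing over dyadic annuli gives
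\begin{equation}\label{e:Lbound}
|\mathcal L_hu(v)|\le C\Lambda_h(v)\big(r^{-2s}\|u\|_{L^\infty}+r^{2-2s}\|D^2u\|_{L^\infty(B_r(v))}\big).
\end{equation}
The next lemma takes the place of \eqref{e:weak} and \eqref{e:L1}; compare \cite{AV}.

\begin{lemma}\label{l:B}
Let $h\in L^1\cap L^\infty$ and $u\in L^\infty$ be smooth, and let $\psi\in C_c^\infty(\R^3)$. Then
\[
\Big|\int\psi\,Q_B(h,u)\dd v\Big|\le C\|h\|_{L^1}\|u\|_{L^\infty},
\]
where $C$ depends on $\psi$ only through its support and its $C^2$ norm. Moreover, with $\nu=\min(1,2s)$ and $L\ge1$,
\[
\Big|\int\zeta(v/L)\,Q_B(h,h)\dd v\Big|\le CL^{-\nu}\big(\|h\|_{L^1}+\|h\|_{L^\infty}\big)^2.
\]
\end{lemma}

\begin{proof}
The estimates below are uniform under truncation of small angles, so we may assume that $b$ is integrable. Let $\varrho=|v-v_*|$. The pre-post collisional change of variables gives
\[
\int\psi\,Q_B(h,u)\dd v=\iint h(v_*)u(v)\,S\psi\dd v_*\dd v,\qquad S\psi:=\varrho^\gamma\int_{\mathbb S^2}b\,\big(\psi(v')-\psi(v)\big)\dd\sigma .
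\]
We have $|v'-v|=\varrho\sin(\eta/2)$, and the azimuthal average of $v'-v$ has length $\varrho\sin^2(\eta/2)$. Use Taylor's formula for all angles if $\varrho\le1$, and for $\eta<1/\varrho$ if $\varrho>1$. For the remaining angles use the bound on $\psi$ itself. This gives
\begin{equation}\label{e:S}
|S\psi|\le C\varrho^{\gamma+1}\quad(\varrho\le1),\qquad |S\psi|\le C\varrho^{\gamma+2s}\quad(\varrho>1).
\end{equation}

Let $N$ be the unit neighborhood of the support of $\psi$. By \eqref{e:S}, $\int_N|S\psi|\dd v\le C$ uniformly in $v_*$. For $v\notin N$, only the term $\psi(v')$ contributes, and only when $\eta\ge1/\varrho$. Change variables from $v$ to $v'$ with $\sigma$ and $v_*$ fixed. The Jacobian is $\frac14\cos^2(\eta/2)\ge\frac18$, we have $|v'-v_*|=\varrho\cos(\eta/2)$, and the angle between $\sigma$ and $v'-v_*$ is $\eta/2$. Hence
\[
\int_{\R^3\setminus N}|S\psi|\dd v\le C\int|\psi(v')|\,|v'-v_*|^{\gamma+2s}\dd v'\le C .
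\]
This proves the first estimate.

For the second, scaling in \eqref{e:S} gives $|S[\zeta(\cdot/L)]|\le C(L^{-\nu}\varrho^{\gamma+\nu}+L^{-2s}\varrho^{\gamma+2s})$. Both exponents of $\varrho$ lie in $(-3,0)$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Since $\theta<1/(2s)$, the exponent $p$ in \eqref{e:p} satisfies $(3+\gamma+2s)p<3$. So $\Lambda_{\phi_\lambda}\to0$ and $|\cdot|^\gamma*\phi_\lambda\to0$. By \eqref{e:Lbound} and \eqref{e:phi}, $Q_B(f_\lambda,f_\lambda)\to Q_B(F,F)$ pointwise. Thus $F\ge0$ solves the Boltzmann equation, and in particular $(\partial_t+v\cdot\nabla_x)F\ge\mathcal L_FF$. We check that the four lemmas used in Section \ref{s:proof} hold for $F$.

\emph{Lemma \ref{l:cone}} holds with the hypothesis $r^{-2s}\Lambda_F\le\Lambda(t)$. Indeed, $|\mathcal L_F\zeta_r|\le Cr^{-2s}\Lambda_F$ by \eqref{e:Lbound}. Since $W\ge0$ for $v\notin V$, a negative minimum of $W$ is a global minimum in $v$, and there $\mathcal L_FW\ge0$.

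\emph{Lemma \ref{l:pos}} needs a new Step 1 only. Suppose that $F(t,x,\cdot)$ has a zero but does not vanish identically. Take a ball in which it is positive and which has a zero $v$ on its boundary. As $(t,x,v)$ is an interior minimum of $F$, the transport term vanishes there. So does the loss term, and hence so does the gain term. By continuity, $F(v+z_1)F(v+z_2)=0$ whenever $z_1\perp z_2$ and $0<|z_1|<|z_2|$; here we take $v_*=v+z_1+z_2$. But if $z_1,z_2$ are short and make the angle $\pi/4$ with the inner normal at $v$, both points lie in the ball. This is a contradiction.

\emph{Lemma \ref{l:novac}} holds because convexity gives $(\partial_t+v\cdot\nabla_x)u\le\mathcal L_Fu\le Q_B(F,u)$ in place of \eqref{e:renorm}. We then use the first estimate of Lemma \ref{l:B}.

\emph{Lemma \ref{l:mass}} follows from the second estimate of Lemma \ref{l:B}.

Cases (a) and (c) use only these lemmas and scaling, so their proofs are unchanged. In case (b), take $u=F$ and $r_0=1$, and assume $\eps\le2s$. On the cones of Step 2 we have
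\[
\Lambda_F=(-t)^{2s\theta-1}\Lambda_g\le C(-t)^{\theta\eps-1}.
\]
So \eqref{e:lower} holds, and Step 3 gives the contradiction.
\end{proof}

\end{document}
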